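\documentclass[12pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\def\g{\mathfrak{g}}
\def\h{\mathfrak{h}}
\def\fa{\mathfrak{a}}
\def\ff{\mathfrak{f}}
\def\fk{\mathfrak{k}}
\def\fn{\mathfrak{n}}
\def\fq{\mathfrak{q}}
\def\fr{\mathfrak{r}}
\def\fs{\mathfrak{s}}
\def\fD{\mathfrak{D}}
\def\L{\mathcal{L}}
\def\ZZ{\mathbb{Z}}
\def\WW{\mathbb{W}}
\def\kk{\Bbbk}
\def\del{\partial}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\End}{End}
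\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}

\title[Characterizing vector fields on curves]{An intrinsic characterization of Lie algebras of vector fields on curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which abstract Lie algebras can be realized by vector fields on an algebraic curve. An infinite-dimensional Lie algebra embeds in a Krichever--Novikov algebra if and only if its commuting elements are proportional and it has a filtration of linear growth for which one homogeneous element of the associated graded algebra has finite-dimensional centralizer.

Without the condition on commuting elements, we obtain a structure theorem in terms of vector fields and current algebras. It gives new cases of the Sierra--Walton conjecture, and it extends a recent theorem of Mathieu on simple Lie algebras of linear growth.
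\end{abstract}

\maketitle

\section{Introduction}

Classification theorems for infinite-dimensional Lie algebras usually start from a grading, as in \cite{Fialowski, Mathieu92}. This leaves out most \emph{Krichever--Novikov algebras} \cite{KricheverNovikov}, the Lie algebras $\L_C$ of vector fields on smooth affine curves $C$. They are simple and have linear growth, but they rarely admit a grading.

Buzaglo and Ingalls \cite{BuzagloIngalls}, extending \cite{BellBuzaglo}, proved that an infinite-dimensional subalgebra of $\L_C$ has finite codimension in some $\L_D$. Their Lie algebra consists of vector fields from the outset. We consider the converse problem of recognizing such a Lie algebra from its bracket alone.

In commutative algebra the answer is classical: the coordinate rings of irreducible affine curves are the domains which are finite over a polynomial subring $\kk[x]$. Both conditions have Lie analogs. Call a Lie algebra a \emph{domain} if any two commuting elements are linearly dependent. If $\g$ has a filtration of linear growth, call $x \in \g$ \emph{regular} if its symbol has finite-dimensional centralizer in $\gr \g$. In that case $\g$ is finite over $\kk[\ad x]$. Over an algebraically closed field $\kk$ of characteristic zero, our main result is the following.

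\begin{theorem}[Theorem~\ref{thm:main}]\label{thm:intro main}
An infinite-dimensional Lie algebra embeds in a Krichever--Novikov algebra if and only if it is a domain and has a filtration of linear growth with a regular element.
\end{theorem}

Nothing else is assumed about $\gr \g$. It may be metabelian, so that it retains no trace of the vector fields (Example~\ref{ex:degenerate}). For Lie algebras which need not be domains, the same method gives a structure theorem. If $F \supseteq \kk$ is a field with a $\kk$-derivation $D$, we write $FD$ for the Lie algebra of all $fD$ with $f \in F$.

\begin{theorem}[Theorem~\ref{thm:structure}]\label{thm:intro structure}
Let $\g$ have a filtration of linear growth with a regular element. Then $\g$ has an ideal $\fr$ such that $\gr \fr$ is solvable and $\g/\fr$ embeds in a finite product of Lie algebras $FD \ltimes (\ff \otimes F)$, where $\ff$ is zero or finite-dimensional simple.
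\end{theorem}

The Sierra--Walton conjecture \cite{SierraWalton} predicts that $U(\g)$ is never noetherian when $\g$ is infinite-dimensional. It is known for Krichever--Novikov algebras and their subalgebras \cite{Buzaglo, BuzagloIngalls}, and for perfect $\ZZ^n$-graded Lie algebras \cite{MathieuSW}. Theorem~\ref{thm:intro structure} proves it for a class in which neither a grading nor a geometric realization is given.

\begin{corollary}[Corollaries~\ref{cor:noetherian} and \ref{cor:simple}]\label{cor:intro}
Let $\g$ have a filtration of linear growth with a regular element, and suppose that $\gr \g$ is not solvable. Then $U(\g)$ is not noetherian. If $\g$ is also simple, then $\g \cong \L_C$ for a smooth affine curve $C$.
\end{corollary}

The closest earlier work is by Mathieu \cite{MathieuGK}, who asks whether every simple Lie algebra of linear growth is a Krichever--Novikov algebra. He proves this when every subalgebra of $\gr \g$ is finitely generated and $\dim \gr_n \g \leq 1$ for large $n$, and obtains the curves with one point at infinity. By \cite[Theorem B]{MathieuGK}, these hypotheses imply those of Corollary~\ref{cor:intro}, which covers every curve. We do not settle Mathieu's question or the Sierra--Walton conjecture in general, since all our results require a regular element.

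The main step of the proof replaces the given filtration by an optimal one, in the manner of Langton's semistable reduction \cite{Langton}. The new graded algebra contains a just infinite subalgebra, which we show to be of Witt type or of loop type, in line with the predictions of Shalev and Zelmanov \cite{ShalevZelmanov}. The use of Jordan algebras at this point follows Mart\'inez and Zelmanov \cite{MartinezZelmanov}. We then return to $\g$ by deformation theory, as Mathieu does in the Witt case.

Section~\ref{sec:prelim} collects definitions and elementary facts. Section~\ref{sec:graded} treats just infinite graded Lie algebras, and Section~\ref{sec:rigidity} proves their rigidity. In Section~\ref{sec:infinity} we describe the behavior of $\g$ at infinity, and in Section~\ref{sec:optimal} we construct the optimal filtration. The main theorems are proved in Section~\ref{sec:proof}, and the applications in Section~\ref{sec:applications}.

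\section{Preliminaries}\label{sec:prelim}

The following conventions apply everywhere.
\begin{itemize}
\item The ground field $\kk$ is algebraically closed of characteristic zero, and curves are irreducible.
\item A \emph{filtration} of $\g$ is a chain $0 = F_0 \subseteq F_1 \subseteq \cdots$ of finite-dimensional subspaces with union $\g$ and $[F_m,F_n] \subseteq F_{m+n}$. It has \emph{linear growth} if $\dim F_n = O(n)$.
\item A Lie algebra has \emph{linear growth} if, for each finite subset, the Lie monomials of length at most $n$ span a space of dimension $O(n)$.
\item A Lie algebra is \emph{linear} if it embeds in a finite-dimensional Lie algebra over some extension field of $\kk$.
\item $\WW_1 \coloneqq \Der(\kk[t])$ and $W \coloneqq \Der(\kk[t,t^{-1}])$, with $e_n \coloneqq t^{n+1}\frac{d}{dt}$.
\end{itemize}

\begin{example}\label{ex:degenerate}
Filter the span of the $e_n$, $n \geq 1$, by giving $e_1$ degree $1$ and $e_n$ degree $n+1$ for $n \geq 2$. Then $e_1$ is regular, and the symbols of $e_2, e_3, \dots$ commute.
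\end{example}

\begin{example}
Let $\ff$ be finite-dimensional and simple. Then $e_1$ is regular in the graded Lie algebra $\kk e_1 \ltimes (\ff \otimes t\kk[t])$. So current algebras are needed in Theorem~\ref{thm:intro structure}.
\end{example}

In an infinite-dimensional domain, nonzero ideals are infinite-dimensional and any two of them intersect nontrivially. We also need two classical dimension counts.

\begin{lemma}\label{lem:count}
Let $A$, $B$, $C$ be finite-dimensional vector spaces, with $A, B \neq 0$.
\begin{enumerate}
\item If a bilinear map $A \times B \to C$ is nonzero on all pairs of nonzero vectors, then $\dim C \geq \dim A + \dim B - 1$.
\item If an alternating map $A \times A \to C$ is nonzero on all independent pairs, then $\dim C \geq 2\dim A - 3$.
\end{enumerate}
\end{lemma}
\begin{proof}
The projectivized kernel misses the Segre variety, of dimension $\dim A + \dim B - 2$, or the Grassmannian of planes, of dimension $2\dim A - 4$, respectively.
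\end{proof}

\begin{lemma}\label{lem:linear}
An infinite-dimensional linear Lie algebra $\fn$ has an infinite-dimensional abelian subquotient and is not a domain. If it is finitely generated, then it is not simple.
\end{lemma}
\begin{proof}
If $\fn$ is finitely generated, then it consists of matrices over a finitely generated commutative domain, so it has a nonzero finite-dimensional quotient.

For the first assertion, let $\fn$ span a finite-dimensional Lie algebra $\mathfrak{e}$ over an algebraically closed field $E$, and use induction on $\dim_E \mathfrak{e}$. Let $\mathfrak{b}$ be a proper nonzero ideal of $\mathfrak{e}$. One of $\fn \cap \mathfrak{b}$ and $\fn/(\fn \cap \mathfrak{b})$ is infinite-dimensional. If $\fn$ is a domain, then $\fn \cap \mathfrak{b}$ is zero or an infinite-dimensional domain. The abelian case being clear, we may therefore assume that $\mathfrak{e}$ is simple.

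The associative $\kk$-algebra generated by $\ad \fn$ now spans $\End_E(\mathfrak{e})$, so it is a prime PI algebra with center contained in $E$. It is infinite-dimensional, so its center contains some $f \notin \kk$ by Posner's theorem \cite[Chapter 13]{McConnellRobson}. For $0 \neq a \in \fn$, the subalgebra $\kk[f]a$ of $\fn$ is abelian and infinite-dimensional.
\end{proof}

The next result produces the curve. Its use of Wronskians is due to Razmyslov \cite{Razmyslov}.

\begin{proposition}\label{prop:rank one}
Let $\g \subseteq FD$ be finitely generated, of linear growth, and not linear. Then $\g$ embeds in a Krichever--Novikov algebra.
\end{proposition}
\begin{proof}
Let $R$ be the algebra of all $f \in F$ such that some element of $U(\g)$ acts on $\g$ as multiplication by $f$. Then $\g$ acts on $R$, because $[\ad v, f] = v(f)$. Applying monomials in two elements of $R$ to a nonzero element of $\g$, we see from linear growth that $R$ has transcendence degree at most one. A direct computation gives
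$$\sum_{\sigma \in S_3} \operatorname{sgn}(\sigma) \ad(a_{\sigma(1)}D)\ad(a_{\sigma(2)}D)\ad(a_{\sigma(3)}D) = -2\operatorname{Wr}(a_1,a_2,a_3),$$
where $\operatorname{Wr}$ is the Wronskian. So $\operatorname{Wr}(a,b,c) \in R$ whenever $aD, bD, cD \in \g$.

Suppose that $D(R) = 0$, and fix $aD, bD \in \g$ which do not commute. Every $cD \in \g$ then satisfies the third-order linear equation $D\operatorname{Wr}(a,b,c) = 0$. Thus $\g$ spans a space of dimension at most three over $\ker D$, and is linear, a contradiction.

So choose $f \in R$ with $Df \neq 0$, and nonzero generators $v_1, \dots, v_s$ of $\g$. The field $F' \coloneqq \kk(f, v_1(f), \dots, v_s(f))$ is finite over $\kk(f)$, so each $v_i$ preserves it. Hence $\g$ embeds in $\Der(F')$. The $v_i$ have no poles on a small enough smooth affine curve with function field $F'$.
\end{proof}

\section{Just infinite graded Lie algebras}\label{sec:graded}

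Let $T = \bigoplus_{n \geq 1} T_n$ be an infinite-dimensional graded Lie algebra. Its \emph{tails} are the ideals $T_{\geq n}$. We call $T$ \emph{almost perfect} if the dimensions $\dim T_n$ are bounded and each $[T_{\geq n},T_{\geq n}]$ contains a tail. All tails are then finitely generated. We call $T$ \emph{just infinite} if every nonzero graded ideal contains a tail. Taking leading terms shows that every nonzero ideal then has finite codimension.

The first lemma uses the standard argument for differentiably simple algebras (compare \cite{Block}).

\begin{lemma}\label{lem:stable}
Let $T$ be almost perfect. Then $T$ has a graded ideal $J$ such that $T/J$ is just infinite. Moreover:
\begin{enumerate}
\item Every homogeneous derivation of $T$ preserves $J$.
\item If $T$ is just infinite, then so are its tails.
\item Every homogeneous derivation $D \colon T_{\geq n} \to T$ preserves $J$ in large degrees.
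\end{enumerate}
\end{lemma}
\begin{proof}
Since tails are finitely generated, Zorn's lemma gives a maximal graded ideal $J$ of infinite codimension. Put $Q \coloneqq T/J$.

(1) Let $D$ be a homogeneous derivation, and let $J(i)$ be the ideal of all $a$ with $D^l a \in J$ for $0 \leq l < i$. The map $\pi_i \colon J(i) \to Q$ induced by $D^i$ is $T$-linear, with kernel $J(i+1)$. By the Leibniz rule, $[J(i),J(1)] \subseteq J(i+1)$ and $\pi_{i+1}[a,b] = (i+1)[\pi_i a, \pi_1 b]$. If $\pi_1 \neq 0$, then the image of every $\pi_i$ contains a tail of $Q$. For each $m$ this gives
$$\dim T_{\leq n} \geq m \dim Q_{\leq n} - O(1).$$
But $Q$ is finitely generated and infinite-dimensional, so $\dim Q_{\leq n}$ grows at least linearly. This is a contradiction for large $m$.

(2) Apply (1) to a tail and the derivations $\ad y$, for homogeneous $y \in T$.

(3) Suppose not. Given $m$, repeat the proof of (1) inside a tail on which $D, \dots, D^m$ are defined and satisfy the Leibniz rule. The image of $\pi_1$ is stable under a tail of $Q$ and is nonzero in arbitrarily large degrees. It therefore contains a tail by (2), and we get the same contradiction.
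\end{proof}

For the rest of this section, $T$ is almost perfect and just infinite, and $\dim T_n \leq w$ for all $n$.

\subsection{Nilpotent elements}

\begin{lemma}\label{lem:locally nilpotent}
Let $y \in T_m$. If $Y \coloneqq \ad y$ is locally nilpotent, then it is nilpotent.
\end{lemma}
\begin{proof}
Choose $c$ such that $T$ is generated by homogeneous elements $g$ of degree at most $c$ with $Y^{c+1}g = 0$. Then $\ad g$ maps $\ker Y$ into $\ker Y^{c+1}$, and maps $Y^L T$ into $Y^{L-c}T$.

If $Y$ is not nilpotent, then for each $L$ there is a nonzero homogeneous $v_0 \in \ker Y \cap Y^L T$. Since $T$ has no center, $[g,v_0] \neq 0$ for some generator $g$. Let $v_1$ be the last nonzero element $Y^i[g,v_0]$. Then $v_1 \in \ker Y \cap Y^{L-c}T$ and $0 < \deg v_1 - \deg v_0 \leq c + cm$. Continue in this way up to $v_{wm}$.

Some $w+1$ of these elements have degrees congruent modulo $m$. Let $n$ be the least of their degrees. For large $L$, they can be written as $Y^s p_s$ with $p_s \in T_n$ and distinct exponents $s$. As $Y^s p_s \neq 0 = Y^{s+1}p_s$, the $p_s$ are linearly independent. This contradicts $\dim T_n \leq w$.
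\end{proof}

We now need a lemma on Jordan algebras. We use the standard notation $U_a = 2L_a^2 - L_{a^2}$ and $V_{a,b} = 2(L_{ab} + [L_a,L_b])$. Thus $\{a,b,c\} \coloneqq V_{a,b}c = U_{a,c}b$ is symmetric in $a$ and $c$. Recall the identities \cite{Loos}
\begin{gather}
[V_{a,b},V_{c,d}] = V_{\{a,b,c\},d} - V_{c,\{b,a,d\}}, \label{eq:J1}\\
V_{a,b}U_c + U_cV_{b,a} = U_{c,\{a,b,c\}}, \label{eq:J2}\\
U_cV_{a,U_cb} = V_{U_ca,b}U_c, \qquad U_cV_{a,c} = V_{c,a}U_c. \label{eq:J3}
\end{gather}
A Jordan algebra is \emph{nondegenerate} if $U_a \neq 0$ for all $a \neq 0$. If $J$ is a $\ZZ$-graded Jordan algebra, let $\omega(J)$ be the supremum of the dimensions of the homogeneous components of the span of the operators $V_{a,b}$.

\begin{lemma}\label{lem:Jordan}
A nonzero nondegenerate $\ZZ$-graded Jordan algebra $J$ with $\omega(J) < \infty$ has a homogeneous element which is not nilpotent.
\end{lemma}
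\begin{proof}
We use induction on $\omega(J) \geq 1$. We may assume that $u^2 = 0$ for some nonzero homogeneous $u$. Then $V_{u,u} = 0$. Applying \eqref{eq:J1} to $[V_{u,r},V_{u,u}]$ and $[V_{r,u},V_{u,u}]$ gives $V_{c,u} = V_{u,c} = 0$ for $c \in U_uJ$. Applying it to $[V_{u,r},V_{u,c}]$ then gives $V_{c',c} = 0$ for $c,c' \in U_uJ$. By the symmetry of the triple product and \eqref{eq:J2}, it follows that
\begin{equation}\label{eq:J4}
V_{b,u}U_u = V_{b,c}U_u = U_uV_{c,b} = 0 \qquad (b \in J,\ c \in U_uJ).
\end{equation}

The local algebra $J_u \coloneqq J/\ker U_u$, with product $\frac12\{a,u,b\}$, is again a nonzero nondegenerate graded Jordan algebra. Identify it with $U_uJ$ by means of $U_u$. By \eqref{eq:J3}, its operators $V_{a,b}$ and $2L_a$ become the restrictions of $V_{U_ua,b}$ and $V_{u,a}$. For $S = \sum V_{U_ua_i,b_i} + \sum V_{a_j',U_ub_j'}$, equations \eqref{eq:J3} and \eqref{eq:J4} give
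$$SU_u = \sum V_{U_ua_i,b_i}U_u, \qquad U_uS = \sum V_{U_ua_j',b_j'}U_u.$$
The two sums can be chosen independently, so $\omega(J) \geq 2\omega(J_u)$.

By induction, some homogeneous $a$ is not nilpotent in $J_u$. Then $V_{u,a}$ is not nilpotent on $U_uJ$. By \eqref{eq:J4}, it agrees there with $V_{u,a} + V_{a,u} = 4L_{ua}$. Nilpotent elements have nilpotent multiplication operators, so $ua$ is not nilpotent.
\end{proof}

\begin{definition}
A \emph{good pair} in $T$ consists of commuting homogeneous elements $a$, $b$ of different degrees such that $(\ad a)(\ad b)$ is not locally nilpotent.
\end{definition}

\begin{lemma}\label{lem:nilpotent}
If $\ad y$ is locally nilpotent for some nonzero homogeneous $y$, then $T$ has a good pair.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:locally nilpotent}, $Y \coloneqq \ad y$ is nilpotent. Kostrikin's lemma states that if $Y^n = 0$ with $n \geq 4$, then $(\ad Y^{n-1}z)^{n-1} = 0$ for all $z$ (see \cite{FernandezLopez}). We may therefore assume that $Y^3 = 0$.

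In characteristic zero, an element $a$ with $(\ad a)^2 = 0$ generates a locally nilpotent ideal \cite{Grishkov}. No tail is locally nilpotent, so taking leading terms shows that $T$ has no such $a \neq 0$. By \cite{FGG}, it follows that $J \coloneqq T/\ker Y^2$ is a nonzero nondegenerate Jordan algebra for the product $\frac12[[a,y],b]$, and $U_ab$ is the class of $\frac14(\ad a)^2Y^2b$. The Leibniz rule shows that $Y^2T$ is abelian and that $[T,Y^2T] \subseteq \ker Y^2$. Hence $V_{a,b}$ is induced by $\frac12\ad[Y^2b,a]$, and $\omega(J) \leq w$.

By Lemma~\ref{lem:Jordan}, some homogeneous $z \in T$ has non-nilpotent image in $J$. Put $Z \coloneqq \ad z$, $e \coloneqq [y,z]$ and $E \coloneqq \ad e$. Put also
$$y_i \coloneqq E^iy, \qquad z_i \coloneqq E^iz, \qquad a_{ij} \coloneqq [y_i,z_j],$$
so that $Ea_{ij} = a_{i+1,j} + a_{i,j+1}$. Expanding $\ad(Y^3z) = 0$ gives $Y^2ZY = YZY^2$, that is, $Y^2E = -EY^2$. Thus $Y^2z_i = (-1)^{i+1}y_{i+1}$. Multiplication by $z$ in $J$ is induced by $-\frac12E$, so all the $y_i$ are nonzero. The Leibniz rule gives
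$$Y^2[z,z_1] = a_{11} + 2a_{02} - a_{20}, \qquad Y^2[z,z_2] = -a_{12} + 2Ea_{02} + a_{30}.$$
Since $[z,z_2] = E[z,z_1]$, we obtain $0 = EY^2[z,z_1] + Y^2[z,z_2] = 4Ea_{02}$. So $a_{02}$ commutes with $e$. It has degree $3\deg e$, and $[a_{02},y] = E^3y$. Therefore $(e,a_{02})$ is a good pair.
\end{proof}

\subsection{Commuting elements}

\begin{lemma}\label{lem:commuting}
If $T$ has nonzero commuting homogeneous elements $a$, $b$ of different degrees, then it has a good pair.
\end{lemma}
\begin{proof}
Put $A \coloneqq \ad a$ and $B \coloneqq \ad b$. By Lemma~\ref{lem:nilpotent}, we may assume that $A$ is not locally nilpotent but $AB$ is, and it suffices to prove that $B$ is nilpotent. Let $S$ be the subalgebra of elements killed by a power of $A$. Then $T/S$ is a nonzero free $\kk[A]$-module of finite rank.

We claim that $I \coloneqq \{c \in S \mid [c,T] \subseteq S\}$ is an ideal. Let $c \in I$ and $y,z \in T$, and put $C \coloneqq \kk[A]c \subseteq I$. The $\kk[A]$-module $[C,\kk[A]y]$ is finitely generated and torsion, hence finite-dimensional. So $[C,A^iy] = 0$ for large $i$, for degree reasons, and the same holds for $z$. Consider the $\kk[A]$-linear map
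$$C \otimes \kk[A]y \otimes \kk[A]z \to T/S, \qquad c' \otimes y' \otimes z' \mapsto [[c',y'],z'] \equiv -[y',[c',z']].$$
It vanishes when $y' = A^iy$ or $z' = A^iz$ with $i$ large. Its image is thus a finite-dimensional submodule of a free module, and so is zero. This proves the claim. Since $I$ has infinite codimension, $I = 0$.

Now $B$ is nilpotent on $T/S$, say $B^nT \subseteq S$. For $q \in S$ and $y \in T$,
$$[B^{2n}q,y] = \sum_i (-1)^i\binom{2n}{i}B^{2n-i}[q,B^iy] \in S.$$
Thus $B^{2n}S \subseteq I = 0$, and $B^{3n} = 0$.
\end{proof}

\begin{lemma}\label{lem:finite rank}
If $T$ has a good pair $(a,b)$, then it has a subalgebra of finite codimension containing no tail.
\end{lemma}
\begin{proof}
Let $m \neq n$ be the degrees of $a$ and $b$. View $T$ as a graded module over the polynomial ring $R \coloneqq \kk[A,B]$, where $A$ and $B$ act as $\ad a$ and $\ad b$. Since $\dim R_{mnw} > w$, every homogeneous element of $T$ is killed by a nonzero element of $R_{mnw}$. Write $\mathfrak{m}_\xi$ for the maximal ideal of a point $\xi \in \kk^2$, and let $S$ be the $\mathfrak{m}_0$-torsion of $T$.

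The components of $T/S$ have bounded dimension, so $T/S$ has finitely many associated primes. It therefore has a homogeneous non-zero-divisor of positive degree, and is finitely generated. Its support is the zero set of a homogeneous $P \neq 0$ which annihilates it. Since the pair is good, this support has a component $\Gamma$ which is not a coordinate axis. Fix $0 \neq \xi = (\xi_1,\xi_2) \in \Gamma$, and write $f^*(X) \coloneqq f(\xi - X)$ for $f \in R$.

We claim that $P^*$ is coprime to every nonzero homogeneous polynomial. Indeed, an irreducible homogeneous curve passes through the origin, and its tangent cone there is an axis because $m \neq n$. The only component of $\{P^* = 0\}$ through the origin is $\xi - \Gamma$. It is smooth there, with tangent direction $(m\xi_1,n\xi_2)$, and $\xi_1\xi_2 \neq 0$. The claim follows.

Choose a nonzero linear form $\chi$ on $T$ which vanishes on $S + \mathfrak{m}_\xi T$, and put $\beta(p,q) \coloneqq \chi([p,q])$. Then $\beta(fp,q) = \beta(p,f^*q)$ for $f \in R$. The radical $\h$ of $\beta$ is a subalgebra and an $R$-submodule. It contains no tail, since $\beta(a,A^iv) = \xi_1^{i+1}\chi(v)$.

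We have $\beta(S,S) = 0$ and $PT \subseteq S$, so $P^*S \subseteq \h$. The image in $T/\h$ of a homogeneous element of $S$ is thus killed by $P^*$, by a nonzero element of $R_{mnw}$, and by a power of $\mathfrak{m}_0$. B\'ezout's theorem gives a single $e$ such that $\mathfrak{m}_0^eS \subseteq \h$. Hence $T/\h$ is killed by $A^eP$, and therefore also by $(A^eP)^*$. These two polynomials are coprime. Moreover, $S$ is orthogonal to $S + \mathfrak{m}_\xi^eT$, which has finite codimension. So $S$ has finite-dimensional image in $T/\h$, and $T/\h$ is finitely generated over $R$. It follows that $T/\h$ is finite-dimensional.
\end{proof}

\subsection{The two types}

We will use two further results.
\begin{itemize}
\item \emph{Cartan's theorem} (see \cite{Guillemin}). Suppose that an infinite-dimensional Lie algebra has a maximal subalgebra of finite codimension containing no nonzero ideal. Then it is dense in one of the Lie algebras of formal vector fields of type $W$, $S$, $CS$, $H$, $CH$ or $K$.
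\item \cite[Theorem B]{MathieuGK}. Suppose that a positively graded Lie algebra has components of dimension at most one, has no nonzero finite-dimensional ideal, and has only finitely generated subalgebras. If its degrees have greatest common divisor one, then it is isomorphic to a graded subalgebra of finite codimension in $\WW_1$.
\end{itemize}

\begin{proposition}\label{prop:types}
Some tail $T'$ of $T$ has one of the following forms.
\begin{enumerate}
\item \emph{(Witt type)} After rescaling the degrees, $T'$ is a graded subalgebra of finite codimension in $\WW_1$.
\item \emph{(Loop type)} $T'$ is a graded Lie algebra over $\kk[u]$, where $\deg u > 0$. It is free of finite rank, and $T'/(u-1)T'$ is semisimple.
\end{enumerate}
\end{proposition}
\begin{proof}
Suppose first that, in some tail $T'$, nonzero homogeneous elements of different degrees never commute. If $\dim T'_m \geq 2$ and $T'_n \neq 0$ with $n > m$, then $\dim T'_{n+jm} > j$ for all $j$ by Lemma~\ref{lem:count}(1). So all components have dimension at most one. The leading degrees of a subalgebra of $T'$ form a set closed under sums of distinct elements. If $m$ is its least element, then this set is generated by $m$ and the least other element of each class modulo $m$. Hence all subalgebras are finitely generated, and $T'$ has Witt type by Mathieu's theorem.

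Otherwise, by Lemmas~\ref{lem:commuting} and \ref{lem:finite rank}, there is a subalgebra $\h$ of finite codimension containing no tail. Take $\h$ maximal with this property, and let $\h'$ be a minimal subalgebra properly containing it. Then $\h'$ contains a tail $T'$. Let $\mathfrak{c}$ be the largest ideal of $\h'$ contained in $\h$.

If $\mathfrak{c} \cap T' = 0$, then Cartan's theorem applies to $\h'/\mathfrak{c} \supseteq T'$. Each algebra in Cartan's list is the completion of a graded algebra with finitely generated positive part, and the growth of this part is superlinear except for $\kk[[t]]\frac{d}{dt}$. Approximating the generators by elements of $\h'/\mathfrak{c}$, which has linear growth, we conclude that $T' \subseteq \kk[[t]]\frac{d}{dt}$. Then $T'$ is a domain, a case already treated.

So $T'/(\mathfrak{c} \cap T')$ is finite-dimensional. The images of the tails in it stabilize at a nonzero perfect Lie algebra. After shrinking $T'$, we get a surjection $\pi \colon T' \to \ff$ onto a finite-dimensional simple Lie algebra. The graded map $T' \to \ff[t]$ given by $v \mapsto \pi(v)t^{\deg v}$ is injective, as its kernel contains no tail. The products of the operators $\ad \pi(v)$ span $\End(\ff)$. Evaluating a multilinear central polynomial on suitable homogeneous products gives some $u = t^\ell$, with $\ell > 0$, such that $uT' \subseteq T'$.

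Now $T'$ is free of finite rank over $\kk[u]$. The quotient $T'/(u-1)T'$ is graded by $\ZZ/\ell\ZZ$, and $T'_n$ maps injectively to the corresponding component, bijectively for large $n$. Its radical thus pulls back, degree by degree, to a solvable graded ideal of $T'$. Hence the radical is zero.
\end{proof}

\section{Rigidity}\label{sec:rigidity}

Let $T$ be almost perfect, of Witt type or of loop type. We define a homomorphism $\varphi \colon T \to \fD$ as follows. In the Witt case, it is the inclusion in $\fD \coloneqq W$. In the loop case, put $z \coloneqq u - 1$. By the rigidity of semisimple Lie algebras, the $z$-adic completion of $T$ is a product of algebras $\ff[[z]]$ with $\ff$ simple. We choose one factor and map $T$ to
$$\fD \coloneqq \kk[[z]]\tfrac{d}{dz} \ltimes \ff[[z]].$$
In both cases, $\fD((\hbar))$ embeds in a Lie algebra $FD \ltimes (\ff \otimes F)$, with $\ff = 0$ in the Witt case.

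\begin{proposition}\label{prop:cohomology}
We have $H^q(T_{\geq n},\fD) = 0$ for all $n$ and all $q \leq 2$.
\end{proposition}
\begin{proof}
By \cite[Theorem A]{MathieuGK}, $H^*(L,W) = 0$ for every graded subalgebra $L$ of finite codimension in $\WW_1$. This settles the Witt case. In the loop case, tails are again of loop type with the same completion, so it suffices to treat $T$. Put $p \coloneqq u(u-1)$. Each $[p^mT,p^mT]$ contains $p^RT$ for large $R$, so $\varinjlim_R H^1(p^RT,\kk) = 0$.

We first show that $T$ acts trivially on $Z \coloneqq \varinjlim_R H^2(p^RT,\kk)$. Let $\omega$ be a $2$-cocycle on $L \coloneqq fT$, where $f = p^m$, and put $\kappa(a,b) \coloneqq \omega(fa,b) - \omega(a,fb)$. This form is symmetric. Subtracting the cocycle identities for $(fa,b,c)$ and $(a,b,fc)$ shows that it is invariant. In particular, $\kappa(fa,b) = \kappa(a,fb)$ for $a \in [L,L]$. For $y \in T$, $a \in [L,L]$ and $b \in L$, we obtain
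\begin{align*}
\omega([y,f^2a],b) + \omega(f^2a,[y,b]) &= \omega([fy,fa],b) + \omega(fa,[fy,b]) + \kappa(fa,[y,b])\\
&= \omega(fy,f[a,b]) - \kappa([a,b],fy).
\end{align*}
This is a linear function of $[f^2a,b]$. So $y \cdot \omega$ restricts to a coboundary on $f^2[L,L]$, as required.

Now let $N_m$ be the quotient of $\fD$ by the $T$-submodule $z^{m+1}\kk[[z]]\frac{d}{dz} + z^m\ff[[z]]$, and put $H^j_m \coloneqq \varinjlim_R H^j(\ff[z]/z^R,N_m)$. For $j \leq 2$, Whitehead's lemmas allow us to compute this using $\ff$-equivariant cochains on $z\ff[z]$.
\begin{itemize}
\item The $\ff$-module $H_2(z\ff[z],\kk)$ has no trivial or adjoint constituent \cite{GarlandLepowsky}. So $H^2_m = 0$.
\item An equivariant $1$-cocycle is determined by its restriction to $z\ff$, which has the form $za \mapsto h(z)a$. It is the coboundary of $-h\frac{d}{dz}$, so $H^1_m = 0$.
\item The invariants of $N_m$ are the multiples of $z^m\frac{d}{dz}$, so $H^0_m \to H^0_{m-1}$ is zero.
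\end{itemize}

Take the direct limit over $R$ of the Hochschild--Serre spectral sequences for the ideals $p^RT$, with coefficients in $N_m$. The terms $E_2^{i,1}$ vanish, and $E_2^{0,2} \subseteq Z \otimes H^0_m$. The algebra $T/p^RT$ is the product of $\ff[z]/z^R$ and an algebra acting trivially on $N_m$, so the K\"unneth formula expresses $E_2^{i,0}$ through the $H^j_m$ with $j \leq i$. Hence $N_m \to N_{m-1}$ induces zero on all $E_2$-terms of total degree at most two. It follows that $H^q(T,N_{m+3}) \to H^q(T,N_m)$ is zero for $q \leq 2$. Since $\fD = \varprojlim N_m$, the Milnor exact sequence finishes the proof.
\end{proof}

\begin{proposition}\label{prop:lifting}
Let $(\g_{\leq n})_{n \in \ZZ}$ be an ascending chain of subspaces of a Lie algebra $\g$, with union $\g$ and $[\g_{\leq m},\g_{\leq n}] \subseteq \g_{\leq m+n}$. Suppose that the associated graded algebra $\bar\g$ contains $T$ as a graded subalgebra, and that each homogeneous $\bar y \in \bar\g$ satisfies $[\bar y,T_{\geq n}] \subseteq T$ for large $n$. Then there is a homomorphism $\Phi \colon \g \to \fD((\hbar))$ such that
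$$\Phi(y) \in \hbar^{-n}\big(\varphi(\bar y) + \hbar\fD[[\hbar]]\big)$$
whenever $y \in \g_{\leq n}$ has class $\bar y \in T_n$.
\end{proposition}
\begin{proof}
For $\bar y \in \bar\g$, the map $v \mapsto \varphi([\bar y,v])$ is a $1$-cocycle on a tail of $T$. By Proposition~\ref{prop:cohomology}, it equals $v \mapsto [\varphi(\bar y),\varphi(v)]$ for a unique $\varphi(\bar y) \in \fD$. By uniqueness, this extends $\varphi$ to a homomorphism $\bar\g \to \fD$.

We claim that $H^2(\bar\g,\fD) = 0$. Let $E$ be an abelian extension of $\bar\g$ by the module $\fD$. It splits over $T$, so we may regard $T$ as a subalgebra of $E$. Let $E'$ consist of the $e \in E$ for which there is $c$ with $[e,T_{\geq n}] \subseteq T_{\geq n-c}$ for all large $n$. This is a subalgebra. The vanishing of $H^0$ for tails gives $E' \cap \fD = 0$, and the vanishing of $H^1$ gives $E' + \fD = E$. So $E$ splits.

The Rees algebra $\mathcal{R} \coloneqq \bigoplus_n \g_{\leq n}\hbar^n$ is flat over $\kk[\hbar]$, and $\mathcal{R}/\hbar\mathcal{R} = \bar\g$. The obstructions to lifting $\varphi$ modulo successive powers of $\hbar$ lie in $H^2(\bar\g,\fD)$. Thus $\varphi$ lifts to a $\kk[\hbar]$-linear homomorphism $\mathcal{R} \to \fD[[\hbar]]$. Inverting $\hbar$ gives $\Phi$.
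\end{proof}

\section{The Lie algebra at infinity}\label{sec:infinity}

In this section and the next, $\g$ is infinite-dimensional, with a filtration $(F_n)$ of linear growth and a regular element $x$ of degree $d$. Put $\del \coloneqq \ad x$. The map $\del \colon \gr_n\g \to \gr_{n+d}\g$ is injective for large $n$. By linear growth, it is bijective for all $n$ greater than some $n_0$. Lift a homogeneous basis of $\bigoplus_{n_0 < n \leq n_0+d}\gr_n\g$ to $v_1,\dots,v_r \in \g$. Then
$$\g = F_{n_0} \oplus \kk[\del]v_1 \oplus \dots \oplus \kk[\del]v_r.$$
In particular, $\g$ is finitely generated, both over $\kk[\del]$ and as a Lie algebra.

Let $K \coloneqq \kk((\del^{-1}))$ and $V \coloneqq K \otimes_{\kk[\del]} \g$. Let $\iota \colon \g \to V$ be the natural map. The $v_a$ give a basis of $V$. For $u \in V$, let $\fl{u} \in \g$ be obtained by taking the polynomial parts of the coordinates of $u$. We define $\kk$-bilinear operations
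$$[u,v] \coloneqq \iota[\fl{u},\fl{v}], \qquad y \cdot u \coloneqq \iota[y,\fl{u}] \qquad (u,v \in V,\ y \in \g).$$

A \emph{degree function} on a finite-dimensional $K$-space $M$ is a map $\delta \colon M \to \mathbb{R} \cup \{-\infty\}$ with $\delta(fu) = \deg f + \delta(u)$ and $\delta(u+v) \leq \max(\delta(u),\delta(v))$. It is \emph{separated} if it is finite on nonzero vectors. Since $K$ is complete and discretely valued, a separated degree function is \emph{diagonal} in some basis, that is, $\delta(\sum f_ab_a) = \max(\deg f_a + w_a)$ for real weights $w_a$. Any two separated degree functions differ by a bounded amount.

\begin{definition}
Let $f$ be a $\kk$-multilinear map between finite-dimensional $K$-spaces with separated degree functions. We call $f$ \emph{tame} if $\delta(f(u_1,\dots,u_l)) \leq \sum\max(\delta(u_i),0) + c$ for a constant $c$. Its \emph{order} is then
$$\limsup\Big(\delta(f(u_1,\dots,u_l)) - \sum\delta(u_i)\Big) \qquad \text{as } \min_i\delta(u_i) \to \infty.$$
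A tame map of order $-\infty$ is \emph{negligible}.
\end{definition}

Being tame or negligible does not depend on the degree functions. A composite of tame maps is tame, and it is negligible if one of them is. The order can be computed on the vectors $\del^ib_a$ of diagonal bases. Indeed, for each $n$, any vector is a $\kk$-combination of such vectors with $i \geq n$, plus a vector whose degree is bounded in terms of $n$.

The degree function on $V$ with weights $(\deg v_a)/d$ agrees with the rescaled filtration of $\g$ in large degrees. So the bracket and the operators $u \mapsto y \cdot u$ are tame. The elements $\fl{\iota y} - y$ and $\del\fl{u} - \fl{\del u}$ lie in a fixed finite-dimensional subspace of $\g$. Consequently, the following statements hold \emph{modulo negligible maps}:
\begin{equation}\label{eq:axioms}
\parbox{0.85\textwidth}{the bracket satisfies the Jacobi identity, $\g$ acts on $V$ by derivations of the bracket, and $x$ acts as multiplication by $\del$.}
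\end{equation}

\begin{definition}
A \emph{submodule} of $V$ is a $K$-subspace $I$ such that, for each $y \in \g$, the map $I \to V/I$ given by $u \mapsto y \cdot u$ is negligible.
\end{definition}

For example, let $\fk$ be an ideal of $\g$, and write $K\fk$ for the span of $\iota(\fk)$. For $u \in K\fk$, the element $\fl{u}$ lies in $\fk$ modulo a fixed finite-dimensional subspace of $\g$. So $K\fk$ is a submodule. We call $\dim_K K\fk$ the \emph{rank} of $\fk$. An ideal of $\g$ contained in $\fk$ has smaller rank if and only if it has infinite codimension in $\fk$.

\begin{lemma}\label{lem:ideal}
If $I$ is a submodule, then the bracket $V \times I \to V/I$ is negligible.
\end{lemma}
\begin{proof}
Fix $u \in I$ and $a$, and let $c_{ij}$ be the image of $(\del^iv_a) \cdot (\del^ju)$ in $V/I$. By the Leibniz rule, $c_{i+1,j} - \del c_{ij} + c_{i,j+1}$ has degree at most $i + C$, for a constant $C$. Given $R$, we have $\delta(c_{0j}) \leq j - R$ for all $j$ greater than some $j_0$. By induction on $i$, we get $\delta(c_{ij}) \leq \max(i+j-R,\,i+C)$ for all $i \geq 0$ and $j > j_0$.
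\end{proof}

Let $M = I/J$ be a \emph{composition factor}, meaning that $J \subsetneq I$ are submodules with no submodule strictly between them. Choose a $K$-linear section $s \colon M \to I$, and a $K$-linear map $\pi \colon V \to M$ extending the projection of $I$. Set $[u,v] \coloneqq \pi[su,sv]$ and $y \cdot u \coloneqq \pi(y \cdot su)$. By Lemma~\ref{lem:ideal}, the statements \eqref{eq:axioms} hold for $M$. Note also that
\begin{equation}\label{eq:inner}
\fl{su} \cdot v = [u,v] \qquad (u,v \in M).
\end{equation}
We call $M$ \emph{abelian} if its bracket is negligible.

\begin{lemma}\label{lem:abelian}
\leavevmode
\begin{enumerate}
\item If $\g$ is a domain, then no minimal nonzero submodule of $V$ is abelian.
\item If $\fk$ is an ideal and all composition factors of $K\fk$ are abelian, then $\gr\fk$ is solvable.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $I$ be an abelian minimal submodule, and extend a basis of $I$ to a basis of $V$. For integers $c$ and $t \geq 0$, give the basis vectors in $I$ weight $c - t$ and the others weight $c$. The brackets $I \times I \to V$ and $V \times I \to V/I$ are negligible. So we can fix $c$ such that the bracket has order at most zero for every $t$.

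Put $G_n \coloneqq \{y \in \g \mid \delta(\iota y) \leq n\}$. For each $t$ and all large $n$, we have $[G_n,G_n] \subseteq G_{2n}$ and $\dim G_n = rn + t\dim_KI + C$, where $C$ is independent of $n$ and $t$. Lemma~\ref{lem:count}(2) gives $t\dim_KI + C \leq 3$, which fails for large $t$.

(2) Identify $\gr\g$ with $\gr V$ in large degrees. A composition series $(I_j)$ of $K\fk$ satisfies $[\gr I_j,\gr I_j] \subseteq \gr I_{j-1}$ for arguments of large degree. So a tail of $\gr\fk$ is solvable, and the quotient by this tail is nilpotent.
\end{proof}

\section{An optimal filtration}\label{sec:optimal}

The goal of this section is the following result.

\begin{proposition}\label{prop:homomorphism}
Let $M = I/J$ be a composition factor which is not abelian. Then there is a homomorphism $\Phi \colon \g \to FD \ltimes (\ff \otimes F)$, with $\ff$ zero or finite-dimensional simple, such that $\Phi(\fk)$ is infinite-dimensional for every ideal $\fk$ with $I \subseteq K\fk$.
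\end{proposition}

Start with a separated degree function $\delta^0$ on $M$. After adding a constant, we may assume that the bracket has order at most zero. For each $y \in \g$, fix an integer $c_y$ bounding the order of its action.

We now express these bounds in a form which survives decreasing limits. Let $\mathcal{O} \coloneqq \kk[[\del^{-1}]]$. For $u,v \in M$ and $y \in \g$, put
$$\Lambda(u,v) \coloneqq \bigcap_n \sum_{i,j \geq n}\mathcal{O}\,\del^{-i-j}[\del^iu,\del^jv], \qquad \Lambda_y(u) \coloneqq \bigcap_n\sum_{i \geq n}\mathcal{O}\,\del^{-i}(y \cdot \del^iu).$$
Each is the intersection of a descending chain of finitely generated $\mathcal{O}$-modules. Modulo any $\mathcal{O}$-lattice such a chain stabilizes, and by completeness it stabilizes at the image of its intersection. So for \emph{every} degree function $\delta$, the supremum of $\delta$ on $\Lambda(u,v)$ equals $\limsup_{i,j}(\delta[\del^iu,\del^jv] - i - j)$, and similarly for $\Lambda_y(u)$.

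Let $\mathcal{N}$ be the set of degree functions $\delta \leq \delta^0$, not identically $-\infty$, such that
\begin{equation}\label{eq:admissible}
\delta \leq \delta(u) + \delta(v) \text{ on } \Lambda(u,v), \qquad \delta \leq \delta(u) + c_y \text{ on } \Lambda_y(u)
\end{equation}
for all $u$, $v$, $y$. For separated $\delta$, this says exactly that the bracket has order at most zero and that each $y$ has order at most $c_y$.

\begin{lemma}\label{lem:minimal}
The elements of $\mathcal{N}$ are separated, and $\mathcal{N}$ has a minimal element.
\end{lemma}
\begin{proof}
By \eqref{eq:admissible}, the subspace where $\delta = -\infty$ comes from a submodule between $J$ and $I$. It is therefore zero.

Since $M$ is not abelian, some $\Lambda(u,v)$ is nonzero. The vectors obtained from it by repeatedly applying the operations $\Lambda_y$ span a nonzero submodule, and so they span $M$. Fix a basis $(b_a)$ of $M$, and put $\mu(\delta) \coloneqq \max\delta(b_a)$. Writing each $b_a$ in terms of finitely many such vectors, we deduce from \eqref{eq:admissible} that $\mu(\delta) \leq 2\mu(\delta) + C$, with $C$ independent of $\delta \in \mathcal{N}$. Thus $\mu \geq -C$ on $\mathcal{N}$. The pointwise infimum of a chain in $\mathcal{N}$ therefore lies in $\mathcal{N}$, and Zorn's lemma applies.
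\end{proof}

Fix a minimal $\delta \in \mathcal{N}$, and let $\fq$ be the associated graded space of $M$. Its degrees lie in finitely many cosets of $\ZZ$, and it is free of finite rank over $\kk[\del,\del^{-1}]$. By \eqref{eq:axioms}, for large $N$ the space $\fq_{\geq N}$ is a graded Lie algebra on which $\del$ is a derivation.

Filter $\g$ by the order of its action on $M$, and let $\bar\g$ be the associated graded algebra. Its homogeneous elements are derivations $\fq_{\geq n} \to \fq$, two of them being identified if they agree in large degrees. By \eqref{eq:inner}, $\bar\g$ contains $\ad q$ for every homogeneous $q \in \fq_{\geq N}$.

Call a graded subspace $\fa \subseteq \fq$ \emph{invariant} if $\del\fa = \fa$ and each element of $\bar\g$ preserves $\fa$ in large degrees. In that case $[\fq_{\geq N},\fa_{\geq n}] \subseteq \fa$ for large $n$. This holds because $\fq_{\geq N}$ is finitely generated over $\kk[\del]$ and $[\del q,a] = \del[q,a] - [q,\del a]$.

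\begin{lemma}\label{lem:semisimple}
If $\fa \neq 0$ is invariant, then $[\fa_{\geq n},\fa_{\geq n}] \neq 0$ for all $n \geq N$.
\end{lemma}
\begin{proof}
Suppose not. Choose a homogeneous basis of $\fq$ over $\kk[\del,\del^{-1}]$ whose first $l$ members span $\fa$. Lift it to a basis $(b_a)$ of $M$, in which $\delta$ is then diagonal, with weights $w_a$. For degree functions diagonal in this basis, \eqref{eq:admissible} is a system of inequalities
$$m_{aa'e} + w_e \leq w_a + w_{a'}, \qquad m_{ae}(y) + w_e \leq w_a + c_y.$$
Here $m_{aa'e}, m_{ae}(y) \in \ZZ \cup \{-\infty\}$ are the orders of the coordinates of the bracket and of the action, computed with all weights zero.

Decrease $w_1,\dots,w_l$ by $\varepsilon > 0$. The strict inequalities have slack bounded away from zero, since only finitely many cosets of $\ZZ$ occur, so they persist for small $\varepsilon$. An equality means that the corresponding coordinate of the graded operation is nonzero for arbitrarily large degrees of the arguments. In an equality, therefore, at most one weight on the right decreases, because $\fa$ has an abelian tail. If one does, then $w_e$ decreases as well, because $\fa$ is invariant. So all the inequalities persist, which contradicts the minimality of $\delta$.
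\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:homomorphism}]
We first make the degrees integral. Choose a $\mathbb{Q}$-linear map $\mathbb{R} \to \mathbb{Q}$ which fixes $1$ and moves the weights of $\delta$ very little. It is strictly increasing on the numbers which differ from an integer by a signed sum of at most four weights. Applying it and clearing denominators relabels the degrees by integers, without changing $\fq$ or $\bar\g$.

Let $\fs$ be a minimal nonzero invariant subspace of $\fq$. As $n$ grows, the $\kk[\del,\del^{-1}]$-spans of $[\fs_{\geq n},\fs_{\geq n}]$ stabilize at an invariant subspace of $\fs$. This is nonzero by Lemma~\ref{lem:semisimple}, so it equals $\fs$. After increasing $N$, we find that $T \coloneqq \fs_{\geq N}$ is an almost perfect Lie algebra.

Let $J'$ be a graded ideal of $T$ with just infinite quotient. By Lemma~\ref{lem:stable}, it is stable under $\del$, and its $\kk[\del,\del^{-1}]$-span is a proper invariant subspace of $\fs$. So $J' = 0$, and $T$ is just infinite. By Proposition~\ref{prop:types}, we may assume that $T$ has Witt type or loop type.

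The centralizer in $T$ of any tail is zero, so $\ad$ embeds $T$ in $\bar\g$. For homogeneous $\bar y \in \bar\g$ and $v \in T$ of large degree, we have $[\bar y,\ad v] = \ad\bar y(v)$. Proposition~\ref{prop:lifting} now gives $\Phi$.

Finally, suppose that $I \subseteq K\fk$. A homogeneous element of $T$ is the symbol of some $\fl{su}$, and $\fl{su}$ lies in $\fk$ modulo a fixed finite-dimensional subspace. So every homogeneous element of $T$ of large degree is the symbol of an element of $\fk$. As $\varphi$ vanishes on no tail, $\Phi(\fk)$ contains elements with poles of arbitrarily large order in $\hbar$. Hence it is infinite-dimensional.
\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

\begin{theorem}\label{thm:main}
For an infinite-dimensional Lie algebra $\g$, the following are equivalent.
\begin{enumerate}
\item $\g$ embeds in a Krichever--Novikov algebra.
\item $\g$ embeds with finite codimension in a Krichever--Novikov algebra.
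\item $\g$ is a domain and has a filtration of linear growth with a regular element.
\end{enumerate}
\end{theorem}
\begin{proof}
The implication (1) $\Rightarrow$ (2) is \cite[Theorem 1.1]{BuzagloIngalls}.

Suppose that $\g$ has finite codimension in $\L_C$. It is a domain, since $[v,fv] = v(f)v$ for $f \in \kk(C)$. For $n \geq 1$, let $F_n$ consist of the elements of $\g$ with a pole of order less than $n$ at each point $p$ at infinity. By the Riemann--Roch theorem, for large $n$ the space $\gr_n\g$ has a basis $(e_n^p)$ indexed by these points (see \cite[Section 6]{BuzagloIngalls}). It can be chosen so that $[e_m^p,e_n^p] = (n-m)e_{m+n}^p$, and basis vectors at different points commute. For large $d$, any element with symbol $\sum_pe_d^p$ is regular. This proves (2) $\Rightarrow$ (3).

Now assume (3). Let $\fk$ be a nonzero ideal of least rank. It is infinite-dimensional, so $K\fk \neq 0$. By Lemma~\ref{lem:abelian}(1), a minimal nonzero submodule of $K\fk$ is not abelian. Let $\Phi$ be the homomorphism given by Proposition~\ref{prop:homomorphism}. The ideal $\fk \cap \ker\Phi$ has smaller rank than $\fk$, so it is zero. As $\g$ is a domain, $\ker\Phi = 0$.

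We may thus regard $\g$ as a subalgebra of $FD \ltimes (\ff \otimes F)$. If the ideal $\g \cap (\ff \otimes F)$ were nonzero, it would be an infinite-dimensional linear domain, contrary to Lemma~\ref{lem:linear}. So $\g$ embeds in $FD$. It is finitely generated, has linear growth, and is not linear by the same lemma. Proposition~\ref{prop:rank one} gives (1).
\end{proof}

\begin{theorem}\label{thm:structure}
Let $\g$ have a filtration of linear growth with a regular element. Then $\g$ has an ideal $\fr$ such that $\gr\fr$ is solvable and $\g/\fr$ embeds in a finite product of Lie algebras $FD \ltimes (\ff \otimes F)$, where $\ff$ is zero or finite-dimensional simple.
\end{theorem}
\begin{proof}
If $\g$ is finite-dimensional, take $\fr = \g$. Otherwise, among the kernels of homomorphisms from $\g$ to such products, choose $\fr$ of least rank. If $K\fr$ had a composition factor which is not abelian, then Proposition~\ref{prop:homomorphism} would give a kernel $\fr \cap \ker\Phi$ of smaller rank. So $\gr\fr$ is solvable, by Lemma~\ref{lem:abelian}(2).
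\end{proof}

\section{Enveloping algebras and simple Lie algebras}\label{sec:applications}

In this section, $\g$ has a filtration of linear growth with a regular element, and $\gr\g$ is not solvable. The ideal $\fr$ of Theorem~\ref{thm:structure} then has infinite codimension, since otherwise $\gr\fr$ would contain a tail of $\gr\g$. So $\g$ has an infinite-dimensional quotient $\h$ contained in some $FD \ltimes (\ff \otimes F)$.

\begin{corollary}\label{cor:noetherian}
The algebra $U(\g)$ is not noetherian.
\end{corollary}
\begin{proof}
Having a noetherian enveloping algebra passes to subalgebras and quotients, and it fails for infinite-dimensional abelian Lie algebras. By Lemma~\ref{lem:linear}, it therefore fails for infinite-dimensional linear Lie algebras. So we may assume that $\h \cap (\ff \otimes F)$ is finite-dimensional, and that the image of $\h$ in $FD$ is not linear. By Proposition~\ref{prop:rank one}, this image is an infinite-dimensional subalgebra of a Krichever--Novikov algebra. Its enveloping algebra is not noetherian, by \cite[Corollary 1.4]{BuzagloIngalls}.
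\end{proof}

\begin{corollary}\label{cor:simple}
If $\g$ is simple, then $\g \cong \L_C$ for a smooth affine curve $C$.
\end{corollary}
\begin{proof}
We have $\g \cong \h$, and $\g$ is not linear by Lemma~\ref{lem:linear}. So $\g$ embeds in $FD$. By Proposition~\ref{prop:rank one} and Theorem~\ref{thm:main}, it has finite codimension in some $\L_C$. No proper subalgebra of finite codimension in $\L_C$ is simple \cite[Corollary 8.7]{BuzagloIngalls}, so $\g = \L_C$.
\end{proof}

The regular element was used to reduce the choice of a filtration to a problem on a finite-dimensional vector space over $K$. It is natural to ask whether it is needed.

\begin{question}
Does every finitely generated Lie algebra of linear growth which is a domain embed in a Krichever--Novikov algebra?
\end{question}

\end{document}
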